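\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill\rule{2.5mm}{2.5mm}\par\medskip}
\newcommand{\itbf}{\itshape\bfseries}
\newcommand{\zz}{{\mathfrak z}}
\newcommand{\ou}{\mathring{u}}
\newcommand{\ov}{\mathring{v}}
\newcommand{\ow}{\mathring{w}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hexagonal circle patterns with the multi-ratio property:\\
Embeddedness and asymptotics\\ of the discrete $z^\alpha$ and $\log z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hexagonal circle patterns $z^{3\alpha}$ with multi-ratio $-1$ are shown to
be embedded, as conjectured by Bobenko, Hoffmann and Suris. The result is
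obtained for all positive exponents $\alpha+\beta+\gamma=1$ of the underlying
integrable system on the triangular lattice; the conjecture is the case
$\alpha=\beta$. Up to complex conjugation, no other real exponents or initial
values give an immersed solution. The asymptotics at infinity is found, with a
sharp error term. The limiting patterns $z^{3/2}$, $z^3$ and $\log z$ are
treated as well.
\end{abstract}

\section{Introduction}

Integrable systems supply circle patterns which imitate the functions $z^a$ and
$\log z$. They are defined by unstable nonlinear recursions, and a small change
of the initial values makes the pattern fold over itself. It is therefore a
separate problem to show that a given discrete power function is univalent, and
that it resembles its smooth prototype.

For Schramm's patterns with the combinatorics of the square grid \cite{S} this
problem is solved. Agafonov and Bobenko \cite{AB1} proved that the discrete
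$z^a$ is immersed, Agafonov \cite{A1,A2} that it is embedded, and B\"ucking
\cite{Bu} that it is rigid. An explicit formula was given in \cite{AHKM}, and
Bobenko and Its \cite{BI} found the asymptotics by the Riemann--Hilbert method.
The hexagonal $z^a$ with constant intersection angles, introduced in \cite{BH},
was shown to be immersed in \cite{AB2}. All these patterns come from the
cross-ratio equation. Their intersection angles are prescribed, and immersion
reduces to the positivity of the radii.

The hexagonal patterns of Bobenko, Hoffmann and Suris \cite{BHS} are of another
kind. They are defined by a multi-ratio condition on each circle, and their
intersection angles vary. The governing equations, called the $fgh$--system, are
of Boussinesq type and have a $3\times3$ Lax representation. In \cite{BHS} the
patterns $z^{3\alpha}$ of this class were constructed and conjectured to be
embedded. To our knowledge, even their immersion has not been established.

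In this paper we prove the conjecture, for the whole two-parameter family of
positive exponents of the $fgh$--system. The main theorem, stated in
Sect.~\ref{S:main}, also gives the asymptotics and classifies the immersed
solutions with real exponents. In Sect.~\ref{S:shapes} the isomonodromic
constraint is turned into linear relations between the neighbors of an
elementary triangle. These relations yield a contraction far from the origin,
and they prevent triangles from collapsing near it. In Sect.~\ref{S:exist} we
deduce that there is exactly one orientation preserving solution. It is
identified and shown to be embedded in Sect.~\ref{S:embed}, and the limiting
patterns are the subject of Sect.~\ref{S:limit}. The algebraic identities are
proved in the Appendix.

Two ideas are borrowed. The plan of first producing some immersed solution, and
then singling it out by a Riccati equation along the boundary, comes from
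\cite{AB1,A2,AB2}. The description of isomonodromic solutions by Hermite--Pad\'e
problems, used in the Appendix, is a known device, see \cite{MT,DS}.

\section{Discrete power functions of the $fgh$--system}\label{S:main}

Let $\omega=\exp(2\pi i/3)$. We work in the sector
$S=\{0\le\arg\zz\le2\pi/3\}$ of the regular triangular lattice, with the
vertices $\zz=k+\ell\omega$, $k,\ell\ge0$. The edges $(\zz,\zz+\nu)$ with
$\nu\in\{1,\omega,\omega^2\}$ are called positive. The positive edges of an
elementary triangle form a cycle. We write $u^0,u^1,u^2$ for the fields $u,v,w$
of \cite{BHS}, and $\alpha_0,\alpha_1,\alpha_2$ for the exponents
$\alpha,\beta,\gamma$, whose sum is always $1$. Indices of fields, exponents
and components of vectors are taken modulo $3$.

\begin{definition}\label{D:fgh}
Complex functions $u^0,u^1,u^2$ on the vertices solve the {\itbf
$fgh$--system} if:
\begin{itemize}
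\item on every positive edge the product of their three increments is $1$;
\item for every elementary triangle there are numbers $X_0,X_1,X_2$ such that,
for each $s$, the increments of $u^s$ along its three consecutive positive
edges are proportional to $X_s,X_{s-1},X_{s-2}$.
\end{itemize}
\end{definition}
Thus the three images of an elementary triangle are directly similar, with
cyclically shifted vertices. If $f^s$ and $\hat f^s$ are the increments of $u^s$
along $(\zz,\zz+1)$ and $(\zz,\zz+\omega)$, then \cite[Sect.~4.2]{BHS}
\begin{equation}\label{cauchy}
u^s(\zz+1+\omega)-u^s(\zz)=
\frac{f^sf^{s+1}-\hat f^s\hat f^{s+1}}{f^{s+1}-\hat f^{s+1}} .
\end{equation}
For a vertex $\zz$ and a direction $\nu$, define the numbers $r^s_\nu$ by
\begin{equation}\label{r}
\frac{r^s_\nu}{r^{s+1}_\nu}=
\frac{u^s(\zz+\nu)-u^s(\zz)}{u^s(\zz)-u^s(\zz-\nu)},\qquad
r^0_\nu+r^1_\nu+r^2_\nu=1 .
\end{equation}
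In this notation the isomonodromic constraint of \cite[Sect.~5]{BHS} reads
\begin{equation}\label{constr}
\alpha_su^s(\zz)=k\,r^s_1\big(u^s(\zz)-u^s(\zz-1)\big)
+\ell\,r^s_\omega\big(u^s(\zz)-u^s(\zz-\omega)\big).
\end{equation}
Here and below, terms with a zero integer coefficient are omitted.

By a {\itbf solution} we mean a solution of the $fgh$--system in $S$ which
satisfies (\ref{constr}) and is normalized by $u^s(0)=0$, $u^s(1)=1$. Its
initial values are the three numbers $u^s(\omega)$, with product $1$. On the
two axes the constraint determines the values one after another. Put
$\lambda_0=0$ and $\lambda_{j+1}=\lambda_j+\alpha_j$ for $j\in\mathbb Z$. For
positive exponents the result is (see the Appendix)
\begin{equation}\label{axis}
u^s(k)=\prod_{j=2}^k\frac{\lambda_{s+j}-\lambda_s}{\lambda_{s+j}-\lambda_{s+1}},
\qquad u^s(\ell\omega)=u^s(\omega)u^s(\ell)\qquad(k,\ell\ge1).
\end{equation}
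All other values follow from (\ref{cauchy}), unless a denominator vanishes. So
they are rational functions of the exponents and the initial values. For
$\alpha_s=\frac13$, $u^s(\omega)=\omega$ one gets the {\itbf regular solution}
$u^s(\zz)=\zz$.

\begin{definition}
Extend each $u^s$ affinely to the elementary triangles. A solution is {\itbf
immersed} if the image triangles are non-degenerate and have the same
orientation. It is {\itbf embedded} if, in addition, for each $s$ their
interiors are pairwise disjoint.
\end{definition}

\begin{theorem}\label{T:main}
Let $\alpha_0,\alpha_1,\alpha_2>0$. The solution with the initial values
$u^s(\omega)=\exp(2\pi i\alpha_s)$ exists in the whole of $S$ and has the
following properties.
\begin{enumerate}
\item It is embedded. Each $u^s$ is a homeomorphism of $S$ onto the closed
sector $0\le\arg u\le2\pi\alpha_s$.
\item As the vertex $\zz$ tends to infinity in $S$,
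\begin{equation}\label{asym}
u^s(\zz)=A_s\Big(\frac\zz3\Big)^{3\alpha_s}\Big(1+O\big(|\zz|^{-1}\big)\Big),
\qquad
A_s=\frac{\Gamma(\alpha_{s+1})\,\Gamma(1-\alpha_s)}
{\Gamma(1-\alpha_{s+2})\,\Gamma(1+\alpha_s)} .
\end{equation}
The order of the error is exact if $\alpha_{s+1}\ne\alpha_{s+2}$.
\item This solution and its complex conjugate are the only immersed solutions
with these exponents.
\end{enumerate}
For real exponents which are not all positive there is no immersed solution.
\end{theorem}

For $\alpha=\beta$ and $u(\omega)=v(\omega)=e^{i\theta}$, $0<\theta<\pi$, the
three fields are hexagonal circle patterns with multi-ratio $-1$, together with
the centers of their circles \cite[Sect.~6]{BHS}. The choice
$\theta=2\pi\alpha$ defines the patterns $z^{3\alpha}$ and $z^{3\gamma}$. Hence
Theorem \ref{T:main} contains the conjecture of \cite[Sect.~7]{BHS}, and a
converse to it.

\begin{corollary}
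For $0<\alpha<\frac12$ and $\gamma=1-2\alpha$, the hexagonal $z^{3\alpha}$ with
an intersection point at the origin and the hexagonal $z^{3\gamma}$ with a
circle at the origin are embedded. For $\theta\ne2\pi\alpha$ the patterns are
not immersed.
\end{corollary}

\section{Shapes of elementary triangles}\label{S:shapes}

\subsection{Local relations}

The number $N(\zz)=k+\ell$ grows by $1$ modulo $3$ along every positive edge.
By Definition \ref{D:fgh}, an elementary triangle $T$ therefore carries a vector
$x=(x_0,x_1,x_2)$ with $\sum x_j=0$, such that the increment of $u^s$ along the
side opposite to the vertex $\zz$ is $\kappa^sx_{s-N(\zz)}$, where $\kappa^s$
does not depend on the side. This vector is defined up to a factor. We write
$\sim$ for proportionality, and we multiply and divide vectors componentwise.

Let $\epsilon=1$ if the positive edges run around $T$ counterclockwise, and
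$\epsilon=-1$ otherwise. Normalize $x$ by
\begin{equation}\label{shape}
x_j=\sigma_{j+1}-\sigma_{j+2},\qquad
\sigma_j=\omega^{-\epsilon j}+\xi\,\omega^{\epsilon j} .
\end{equation}
We call $\xi$ the {\itbf shape} of $T$. It vanishes for the regular solution.
The images of $T$ are non-degenerate and positively oriented if and only if
$|\xi|<1$. A component of $x$ vanishes if and only if $\xi^3=1$.

Let an adjacent triangle have the vector $y$ and the shape $\eta$. Since
$\sum x_j=\sum x_j\sigma_j=0$, we can write $y_j\sim x_j(\sigma_j-z)$. We call
$z$ the {\itbf position} of this neighbor. Multiplying out, and noting that the
neighbor has the opposite $\epsilon$, we find
\begin{equation}\label{pos}
\eta=\frac{z+\xi^2}{1+z\xi},\qquad z=\frac{\eta-\xi^2}{1-\xi\eta}.
\end{equation}

Most of the work is done in the half $\Sigma=\{0\le\arg\zz\le\pi/3\}$ of $S$.
Its vertices are $p+q(1+\omega)$ with $p,q\ge0$, written $(p,q)$. Let
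$T^\epsilon_{p,q}$ be the triangle with the vertices $(p,q)$, $(p+\epsilon,q)$,
$(p,q+\epsilon)$; this agrees with the above meaning of $\epsilon$. Denote by
\[
z,\ z',\ z''\qquad\mbox{the positions of its neighbors}\qquad
T^{-\epsilon}_{p+\epsilon,q+\epsilon},\ \ T^{-\epsilon}_{p+\epsilon,q},\ \
T^{-\epsilon}_{p,q+\epsilon}.
\]
The first of these is called the base neighbor. Let $\chi(n)=0,1,-1$ for
$n\equiv0,1,2\pmod 3$, and put
\[
\mu_j(n)=\frac n3+\chi(n)\Big(\alpha_j-\frac13\Big),\qquad
G(n)=\sum_j\mu_j(n)\sigma_j=\chi(n)\sum_j\alpha_j\sigma_j .
\]
Thus $\mu_j(1)=\alpha_j$, $\mu_j(2)=1-\alpha_j$, $\mu_j(n+3)=\mu_j(n)+1$, and
$\sum_j\mu_j(n)=n$.

\begin{proposition}\label{P:rel}
The rational functions defined by (\ref{cauchy}), (\ref{axis}) satisfy the
$fgh$--system, the constraint, and the following identities.
\begin{itemize}
\item[{\rm a)}] For the six consecutive triangles around an interior vertex,
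$x^{(1)}x^{(3)}x^{(5)}\sim x^{(2)}x^{(4)}x^{(6)}$.
\item[{\rm b)}] For the three consecutive triangles of $\Sigma$ at the vertex
$(K,0)$ or $(0,K)$, $K\ge1$, one has $x^{(1)}x^{(3)}/x^{(2)}\sim\mu(K)$. The
quotient of the increments of $u^s$ along the two boundary edges at this vertex
is a quotient of two components of $\mu(K)$.
\item[{\rm c)}] For the triangle $T^\epsilon_{p,q}$, with $n=p+q+\epsilon$,
\begin{align}
pz''-qz'&=G(p-q),\label{R0}\\
nz+qz'&=G(p+2q+\epsilon),\label{R1}\\
nz+pz''&=G(2p+q+\epsilon).\label{R2}
\end{align}
\end{itemize}
\end{proposition}
{\bf Proof} is given in the Appendix. The first assertion is the compatibility
theorem of \cite{BHS}, which is reproved there along the way. \qed

\subsection{Admissible data}

The strip $K\le p+q\le K+1$ of $\Sigma$ is called the {\itbf column} $K$. It
consists of $2K+1$ triangles, alternately of the types $T^+$ and $T^-$, which
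we number by $d=p-q\in\{-K,\dots,K\}$. Their shapes are denoted by $\xi_{K,d}$,
and we set
\[
\delta_K=\max_d|\xi_{K,d}| .
\]
For a triangle of type $T^\epsilon$ at the place $(K,d)$, the positions
$z,z',z''$ refer to the places $(K+\epsilon,d)$, $(K,d+\epsilon)$,
$(K,d-\epsilon)$.

Given the column $K$, relations (\ref{R1}), (\ref{R2}) determine first the
triangles $T^-$ and then the triangles $T^+$ of the column $K+1$. So all shapes
in $\Sigma$ are rational functions of $\xi_{0,0}$ and the exponents. The
relations are symmetric under $p\leftrightarrow q$, whence
$\xi_{K,-d}=\xi_{K,d}$.

Let $\Delta$ be the open simplex of positive exponents, and $\mathbb D$ the open
unit disc. We call $(\xi_{0,0},\boldsymbol\alpha)\in\mathbb D\times\Delta$
{\itbf $M$--admissible} if this recursion gives $\delta_K<1$ for all $K\le M$.
By (\ref{pos}) every step of the recursion is then regular. Hence the
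$M$--admissible pairs form an open set, on which the shapes in the columns
$K\le M$ are continuous, are holomorphic in $\xi_{0,0}$, and satisfy Proposition
\ref{P:rel}. A limit in $\mathbb D\times\Delta$ of $M$--admissible pairs is
$M$--admissible if these shapes stay in a compact subset of $\mathbb D$. For
admissible pairs $|G(n)|\le2$.

Along the boundary the recursion is of Riccati type. Since the components of
$x^{(2)}$ add up to zero, Proposition \ref{P:rel}\,b) gives
$\sum_jx^{(1)}_jx^{(3)}_j/\mu_j(K)=0$, that is,
\begin{equation}\label{ricc}
\xi_{K,K}=\frac{b_K-\xi_{K-1,K-1}}{1-\bar b_K\,\xi_{K-1,K-1}},\qquad
b_K=\frac{\sum_j\omega^j/\mu_j(K)}{\sum_j1/\mu_j(K)}\in\mathbb D .
\end{equation}
This is an automorphism of $\mathbb D$, continuous in
$\boldsymbol\alpha\in\Delta$.

\section{The orientation preserving solution}\label{S:exist}

\begin{theorem}\label{T:exist}
For every $\boldsymbol\alpha\in\Delta$ there is exactly one $\xi_{0,0}$ which is
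$M$--admissible for all $M$. For this value $\delta_K\le C_1/K$ for all
$K\ge1$, where $C_1$ is an absolute constant.
\end{theorem}

The proof rests on two lemmas. The first one is effective far from the origin.
In this section $C$ denotes absolute constants.

\begin{lemma}\label{L:contr}
There is an absolute constant $\delta_*\in(0,1)$ with the following property.
Let a pair be $M$--admissible, let $2\le K\le M$, and let
$\delta_K\le\delta_*$.
\begin{itemize}
\item[{\rm a)}] The triangles $T^-$ of the column $K$ have
$|\xi|\le\frac23\delta_K+CK^{-1/2}$. If $K$ is even and $\xi_{K,0}=0$, this
holds for all triangles of the column.
\item[{\rm b)}] The triangles $T^+$ of the column $K-1$ and, if $K<M$, the
triangles $T^-$ of the column $K+1$ have $|\xi|\le\frac23\delta_K+C/K$.
\end{itemize}
\end{lemma}

The second one controls the remaining columns. We allow the exponents to
approach the boundary of $\Delta$, for use in Sect.~\ref{S:limit}.

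\begin{lemma}\label{L:ring}
Let $K\ge1$. Consider a sequence of $(K+1)$--admissible pairs whose exponents
converge to a point of $\overline\Delta$ where all $\mu_j(K)>0$. If the shapes
of the column $K-1$ stay in a compact subset of $\mathbb D$, then so do the
shapes of the column $K$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{T:exist}.} {\it Existence.} Fix $K_0\ge7$
such that $CK_0^{-1/2}\le\delta_*/12$, with $C$ from Lemma \ref{L:contr}. For
even $M>K_0$ let $Z_M$ be the set of $M$--admissible pairs with
\[
\xi_{M,0}=0,\qquad\delta_K<\delta_*\quad(K_0\le K\le M).
\]
On $Z_M$ one has in fact
\begin{equation}\label{boot}
\delta_K\le\tfrac34\delta_*\qquad(K_0\le K\le M).
\end{equation}
For the triangles $T^-$ and for the last column this is Lemma
\ref{L:contr}\,a). For the other triangles $T^+$ it is Lemma
\ref{L:contr}\,b), applied to the next column.

Take a sequence in $Z_M$ whose exponents converge in $\Delta$. Since
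$|\xi_{K_0,K_0}|\le\delta_*$, formula (\ref{ricc}) keeps $\xi_{0,0}$ in a compact
subset of $\mathbb D$. Lemma \ref{L:ring} then does the same for the columns
$1,\dots,K_0-1$. In view of (\ref{boot}), a subsequence converges to a point of
$Z_M$. Thus the projection $Z_M\to\Delta$ is proper, and its image is closed.

The image is also open. Indeed, a fiber is the zero set of the holomorphic
function $\xi_{M,0}$ on an open subset of $\mathbb D$. As the fiber is compact,
the function does not vanish identically on any component. Its zeros are
therefore isolated, and by Rouch\'e's theorem they persist under small changes
of $\boldsymbol\alpha$. The regular solution lies in $Z_M$, so the image is all
of $\Delta$.

Now fix $\boldsymbol\alpha$, choose a point of $Z_M$ over it, and let
$M\to\infty$. The same compactness argument gives a limit which is admissible
for all $M$ and has $\delta_K\le\delta_*$ for all $K\ge K_0$.

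{\it Decay.} For this limit Lemma \ref{L:contr}\,b) gives
\[
\delta_K\le\tfrac23\max(\delta_{K-1},\delta_{K+1})+C/K\qquad(K>K_0).
\]
Let $C_1=\max(5C,K_0)$ and $m=\sup_{K\ge K_0}(\delta_K-C_1/K)$. The term with
$K=K_0$ is negative. Every other term is at most $\frac23m$, because
$\frac23C_1/(K-1)+C/K\le C_1/K$. Hence $m\le0$. For $K<K_0$ the asserted bound
is trivial.

{\it Uniqueness.} Let $\tilde\xi_{0,0}$ also be admissible for all $M$. By
(\ref{ricc}), the hyperbolic distance between $\tilde\xi_{K,K}$ and $\xi_{K,K}$
does not depend on $K$. As $\xi_{K,K}\to0$, the numbers $\tilde\xi_{K,K}$ stay in
a compact subset of $\mathbb D$. Relation (\ref{R0}) for $T^+_{K,0}$ reads
$Kz''=G(K)$, so
\[
\tilde\xi_{K,K-1}=\tilde\xi_{K,K}^{\,2}+O(1/K).
\]
Thus the shapes of $T^-_{K,1}$ also stay in a compact subset of $\mathbb D$, and
by (\ref{pos}) the positions of their neighbors are bounded. Relation (\ref{R0})
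for $T^-_{K,1}$ reads $Kz''-z'=G(K-1)$, so
\[
\tilde\xi_{K,K}=\tilde\xi_{K,K-1}^{\,2}+O(1/K)=\tilde\xi_{K,K}^{\,4}+O(1/K).
\]
This forces $\tilde\xi_{K,K}\to0$. The constant distance is therefore zero, and
$\tilde\xi_{0,0}=\xi_{0,0}$. \qed

It remains to prove the lemmas.

\medskip\noindent{\bf Proof of Lemma \ref{L:contr}.} Let
$\delta=\delta_K\le\frac14$, and consider a triangle $T^\epsilon_{p,q}$ of the
column $K$. By (\ref{pos}), its neighbors in the same column have positions of
modulus at most $\min(\frac13,\delta+C\delta^2)$. On the disc $|z|\le2$ the
function $\eta(z)=(z+\xi^2)/(1+z\xi)$ has first derivative $O(1)$ and second
derivative $O(\delta)$, and $\eta(0)=\xi^2$.

a) By symmetry it suffices to consider $d\ge0$. Let $d=p-q\ge1$ and
$\theta=q/p$. Then $K/2\le p\le K$, so $1-\theta\ge d/K$, and (\ref{R0}) gives
$z''=\theta z'+O(1/K)$. Moreover
\[
\eta(\theta z')=\theta\,\eta(z')+(1-\theta)\,\eta(0)
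+O\big((1-\theta)\delta^3\big).
\]
Therefore
\[
|\xi_{K,d-\epsilon}|\le\theta\,|\xi_{K,d+\epsilon}|+C(1-\theta)\delta^2+C/K .
\]
For $d\ge\sqrt K$ the last term is at most $C(1-\theta)K^{-1/2}$. Put
$B=C(\delta^2+K^{-1/2})$ and $e_d=\max(0,|\xi_{K,d}|-B)$. We obtain
$e_{d-\epsilon}\le\theta e_{d+\epsilon}$ for $d\ge\sqrt K$, and
$e_{d-\epsilon}\le\theta e_{d+\epsilon}+C/K$ for $d<\sqrt K$.

Iterate this with $\epsilon=1$, starting at $d=K$, where $\theta=0$. It follows
that all triangles $T^-$ have $|\xi|\le C(\delta^2+K^{-1/2})$. If $K$ is even
and $\xi_{K,0}=0$, iteration with $\epsilon=-1$, starting at $d=1$, gives the
same bound for the triangles $T^+$.

b) We have $n\ge K$ and $\min(p,q)\le(n+1)/2$. So one of (\ref{R1}), (\ref{R2})
gives $|z|\le2$ and $|z|\le\frac12\delta+C\delta^2+C/K$. By (\ref{pos}), the
shape of the base neighbor obeys a bound of the latter form too. Every triangle
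mentioned in b) is the base neighbor of a triangle of the column $K$.

Both claims follow on choosing $\delta_*\le\frac14$ with
$C\delta_*\le\frac16$. \qed

\noindent{\bf Proof of Lemma \ref{L:ring}.} Passing to a subsequence, assume
that all shapes in the columns up to $K+1$ converge in $\overline{\mathbb D}$.
Call a triangle {\it good} if its limit shape lies in $\mathbb D$. Call it a
{\it $j$--needle} if $x_j/x_{j+1}\to0$; needles are the triangles with
$\xi^3\to1$.

{\bf Step 1. A triangle of the column $K$ with a good neighbor is good or is a
needle.} Let the good neighbor have the position $z_1$ and the shape $\eta$. It
occurs with a positive coefficient in (\ref{R1}) or (\ref{R2}). In these
relations the coefficients on the left have the same sum as the numbers $\mu_j$
on the right. So we get $\theta z_1+(1-\theta)z_2=g$, where $\theta\in(0,1]$ is
fixed, $z_2$ is the position of another neighbor, and $g$ is a convex
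combination of the $\sigma_j$. The function
\[
\Pi(z)=|1+z\xi|^2-|z+\xi^2|^2
\]
is $-(1-|\xi|^2)|z|^2$ plus an affine function, and hence is concave. It
vanishes at the $\sigma_j$, and it is positive at the positions of the
neighbors. Since $|\sigma_j|\le2$, we find
\[
\theta\,\frac{(1-|\eta|^2)\,|1-\xi^3|^2}{|1-\xi\eta|^2}=\theta\,\Pi(z_1)
\le\Pi(g)\le4(1-|\xi|^2).
\]
Thus $|\xi|\to1$ implies $\xi^3\to1$.

{\bf Step 2. The triangles $T^-_{p,q}$ of the column $K$ are good.} The base
neighbor of such a triangle is good by assumption. Suppose that $T^-_{p,q}$ is a
needle, say a $0$--needle; the other cases differ only in the labels.

In every triangle replace the positions by $t=(z-\sigma_1)/(\sigma_0-\sigma_1)$,
and similarly $t'$, $t''$. The vector $y$ of the corresponding neighbor
satisfies
\[
\frac{y_0}{y_1}=\frac{x_0}{x_1}\cdot\frac{t-1}{t}.
\]
This has two consequences. First, if a triangle sees its neighbor at $t$, then
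the neighbor sees it at $1-t$. Second, a neighbor of a $0$--needle is again a
$0$--needle whenever $t$ has a non-zero limit. Also, for a $0$--needle
$(\sigma_2-\sigma_1)/(\sigma_0-\sigma_1)\to0$, so that in the new coordinate the
right-hand side $G(\cdot)$ of (\ref{R1}), (\ref{R2}) becomes
$\mu_0(\cdot)+o(1)$.

As the base neighbor of $T^-_{p,q}$ is good, $t\to0$. Put $N=p+2q$. Then
(\ref{R1}) gives $qt'\to\mu_0(N-1)$. This limit is positive: either $N\ge4$, or
$p=q=K=1$ and the limit exponents lie in $\Delta$. So $T^+_{p-1,q}$ is a
$0$--needle. Let $\tilde t$ be the coordinate of its base neighbor
$T^-_{p,q+1}$. Relation (\ref{R1}) for $T^+_{p-1,q}$ gives
$(p+q)\tilde t+q(1-t')\to\mu_0(N)$, and hence
\[
(p+q)\,\tilde t\ \to\ \mu_0(N)+\mu_0(N-1)-q\ \ge\ \frac{2N}3-1-q=\frac{2p+q}3-1 .
\]
The limit is positive for $(p,q)\ne(1,1)$. For $p=q=1$ it equals $1-\alpha_0$,
which is positive as well. So $T^-_{p,q+1}$ is a $0$--needle. By symmetry, so
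are $T^+_{p,q-1}$ and $T^-_{p+1,q}$.

We have found five $0$--needles among the six triangles around the vertex
$(p,q)$. Consider in each of the six the angle opposite to the side $x_0$. Five
of these angles tend to zero, and the sixth is less than $\pi$. But by
Proposition \ref{P:rel}\,a) their sum is a positive multiple of $2\pi$. This
contradiction and Step 1 prove the claim.

{\bf Step 3. The triangles $T^+_{p,q}$ of the column $K$ are good.} All other
triangles of $\Sigma$ at the vertex $(p,q)$ are now known to be good.
Proposition \ref{P:rel}\,a), or b) if $pq=0$, expresses the vector $x$ of
$T^+_{p,q}$ as a product and quotient of their vectors and, in the second case,
of $\mu(K)$. So $T^+_{p,q}$ is not a needle, and Step 1 applies. \qed

\section{Asymptotics and embeddedness}\label{S:embed}

We now prove Theorem \ref{T:main}. Take the value $\xi_{0,0}$ of Theorem
\ref{T:exist}. Starting from $u^s(0)=0$, $u^s(1)=1$, the fields in $\Sigma$ are
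obtained by multiplying and adding quotients $x_i/x_j$. So the rational
functions $u^s(\zz)$, $\zz\in\Sigma$, are regular at this value. They solve the
$fgh$--system, and all image triangles are positively oriented. By Proposition
\ref{P:rel}\,b), each $u^s$ maps the two boundary rays of $\Sigma$ monotonically
into the rays from $0$ through $1$ and through $u^s(1+\omega)$.

\medskip{\bf Step 1. The fields on the line $k=K$.} Let $K$ be large and
$\zz=K+\ell\omega$ with $0\le\ell<K$. The triangles at $\zz$ have shapes
$O(1/K)$. Hence the increments of $u^s$ along the edges at $\zz$ are
proportional to the edges themselves, up to factors $1+O(1/K)$. By (\ref{r}), the
numbers $r^s_\nu$ occurring in the constraint equal $\frac13+O(1/K)$. So
(\ref{constr}) holds at $\zz$ and gives
\[
\alpha_su^s(\zz)=\frac{\zz}{3\omega}\,\big(u^s(\zz+\omega)-u^s(\zz)\big)
\big(1+O(1/K)\big).
\]
In particular $u^s(\zz)\ne0$, and
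\begin{equation}\label{step}
\log\frac{u^s(\zz+\omega)}{u^s(\zz)}=\frac{3\alpha_s\omega}{\zz}
+O\Big(\frac{\alpha_s}{K^2}\Big).
\end{equation}
Summing over $\ell$, we obtain for $\zz=K+\ell\omega$, $0\le\ell\le K$,
\begin{equation}\label{log}
\log\frac{u^s(\zz)}{u^s(K)}=3\alpha_s\log\frac\zz K+O\Big(\frac{\alpha_s}K\Big).
\end{equation}
The implied constants are absolute. Take $\ell=K$ and let $K\to\infty$. Since
$u^s(K)>0$ and $u^s(K+K\omega)$ lies on a fixed ray, we conclude that
\[
\arg u^s(1+\omega)=\pi\alpha_s .
\]

{\bf Step 2. The real axis.} For $k=3n+1$ the product (\ref{axis}) equals
\[
u^s(k)=A_s\,
\frac{\Gamma(n+\alpha_s+\alpha_{s+1})\,\Gamma(n+1+\alpha_s)}
{\Gamma(n+\alpha_{s+1})\,\Gamma(n+1-\alpha_s)} .
\]
By Stirling's formula,
\[
u^s(k)=A_s\Big(\frac k3\Big)^{3\alpha_s}
\Big(1+\frac{3\alpha_s(\alpha_{s+1}-\alpha_{s+2})}{2k}+O(k^{-2})\Big).
\]
Also $u^s(k+1)/u^s(k)=1+O(1/k)$ for all $k$. Together with (\ref{log}), this
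proves (\ref{asym}) in $\Sigma$ and the exactness of its error term.

\medskip{\bf Step 3. Embeddedness in $\Sigma$.} On the line $k=K$ we have
${\rm Im}(\omega/\zz)\ge\sqrt3/(2K)$. So, for large $K$, formula (\ref{step})
shows that $\arg u^s$ increases strictly along the segment from $K$ to
$K+K\omega$. By Step 1 it increases from $0$ to $\pi\alpha_s$. Therefore $u^s$
maps the boundary of the triangle $\{p+q\le K\}$ bijectively onto a simple
closed polygon.

Since $u^s$ preserves the orientation of every elementary triangle, it is open
at interior points, and the number of preimages of a generic point equals the
winding number of the polygon about that point. Hence $u^s$ maps the triangle
$\{p+q\le K\}$ homeomorphically onto the closed region bounded by the polygon. By
(\ref{asym}) these regions exhaust the sector $0\le\arg u\le\pi\alpha_s$, and
$u^s$ is proper. So $u^s$ is a homeomorphism of $\Sigma$ onto this sector.

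\medskip{\bf Step 4. Reflection.} The map $\zz\mapsto\omega\bar\zz$ exchanges
$k$ and $\ell$ and preserves the positive edges. Extend the fields to $S$ by
\begin{equation}\label{refl}
u^s(\omega\bar\zz)=e^{2\pi i\alpha_s}\,\overline{u^s(\zz)} .
\end{equation}
By Step 1 this is consistent on the line $k=\ell$. Since $\sum\alpha_s=1$, the
extension solves the $fgh$--system. It has the values (\ref{axis}) on the axes,
with $u^s(\omega)=e^{2\pi i\alpha_s}$. As $2\pi\alpha_s<2\pi$, it is a
homeomorphism onto the sector $0\le\arg u\le2\pi\alpha_s$. Formulas (\ref{asym})
and (\ref{log}) extend to $S$, the latter with $K=\max(k,\ell)$.

The denominators in (\ref{cauchy}) do not vanish, because two adjacent
triangles of equal orientation lie on opposite sides of their common edge. So
the extension is given by the rational functions of Proposition \ref{P:rel}. The
numbers $r^s_\nu$ are finite by formula (\ref{lagr}) below, and the constraint
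holds throughout $S$. This proves the existence and the statements 1 and 2.

\medskip{\bf Step 5. Uniqueness.} Let $\tilde u^s$ be an immersed solution with
the same exponents. After a complex conjugation we may assume that it preserves
orientation. As in Step 4, it is given by the rational functions of Proposition
\ref{P:rel}. Its first shape is then admissible for all $M$, so
$\tilde u^s=u^s$ in $\Sigma$ by Theorem \ref{T:exist}. The same applies to the
solution
\[
\zz\mapsto\overline{\tilde u^s(\omega\bar\zz)/\tilde u^s(\omega)} .
\]
Comparing the values at $\zz=1+\omega$, we get
$\tilde u^s(\omega)=e^{2\pi i\alpha_s}$. This proves the statement 3.

\medskip{\bf Step 6. Other real exponents.} Consider an immersed solution with
real exponents. The constraint at $\zz=1$ gives $r_1^s=\alpha_s$, so that
\[
\frac{u^s(2)-u^s(1)}{u^s(1)-u^s(0)}=\frac{\alpha_s}{\alpha_{s+1}}\in\mathbb R .
\]
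Hence, for each $s$, the three image angles at the vertex $1$ add up to a
positive multiple of $\pi$. By Definition \ref{D:fgh}, the three fields display
at this vertex all three angles of each of the three triangles. So the three
sums total $3\pi$, and each equals $\pi$. The quotients $\alpha_s/\alpha_{s+1}$
are thus positive, and so are the exponents. Theorem \ref{T:main} is
proved. \qed

\section{The limiting patterns $z^{3/2}$, $z^3$ and $\log z$}\label{S:limit}

Let $\alpha=\beta$. In \cite[Sect.~7.1, 7.2]{BHS} the fields of Theorem
\ref{T:main} are rescaled as follows:
\begin{align}
\alpha\to\tfrac12:&\qquad u=\ou,\qquad v=\ov/\gamma,\qquad w=1+\gamma\ow;
\label{lim1}\\
\alpha\to0:&\qquad u=2+2\alpha\ou,\qquad v=1+\alpha\ov,\qquad
w=\ow/(2\alpha^2).\label{lim2}
\end{align}
Let $S_m$ be the union of the elementary triangles of $S$ outside the
parallelogram $0\le k,\ell\le m$, where $m=1$ in the case (\ref{lim1}) and $m=2$
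in the case (\ref{lim2}). The limits of $\ou,\ov,\ow$ on the boundary of $S_m$
are finite and are computed in \cite{BHS}. The limiting patterns are defined
there as the solutions of the $fgh$--system with these boundary values. In the
first case they are two versions of $z^{3/2}$ and the symmetric $\log z$. In the
second case they are two versions of the asymmetric $\log z$, and $z^3$. The
removed triangles are degenerate or have a vertex at infinity by definition.

\begin{theorem}
All six limiting patterns exist and are embedded in $S_m$. At infinity the
patterns $z^a$, $a=\frac32,3$, behave as $c\,\zz^a\big(1+O(|\zz|^{-1})\big)$
with $c>0$, and the patterns $\log z$ behave as $3\log\zz+c+O(|\zz|^{-1})$.
\end{theorem}
{\bf Proof.} The rescalings preserve the $fgh$--system and the shapes. We first
check that the column $m$ does not degenerate.

In the case (\ref{lim1}), the limit values of $(\ou,\ov)$ at $1$, $2$,
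$1+\omega$ are $(1,0)$, $(2,\frac12)$, $(0,i/\pi)$. Formula (\ref{cauchy}) gives
$\ou(2+\omega)=2\pi/(\pi-2i)$, which is not real. So $T^+_{1,0}$ and $T^-_{1,1}$
remain non-degenerate.

In the case (\ref{lim2}), the limit values of $(\ou,\ov)$ at $2$, $3$,
$2+\omega$, $2+2\omega$ are $(0,1)$, $(1,2)$, $(\pi i,0)$, $(1+\pi i,\pi i)$.
Formula (\ref{cauchy}) gives
\[
\ou(3+\omega)=\frac{1+\pi i}2,\qquad\ov(3+\omega)=\frac{2\pi i}{1+\pi i},\qquad
\ou(3+2\omega)=\pi i-\frac{2\pi i}{1-\pi i}.
\]
So $T^+_{2,0}$, $T^-_{2,1}$ and $T^+_{1,1}$ remain non-degenerate. In both cases
the symmetry $\xi_{K,-d}=\xi_{K,d}$ covers the rest of the column.

For $K>m$ the limits of the numbers $\mu_j(K)$ are positive. By Lemma
\ref{L:ring} and (\ref{refl}), no triangle of $S_m$ degenerates. Each rescaled
field has distinct finite limits at the vertices $m$ and $m+1$. Hence, along a
subsequence, the rescaled fields converge in $S_m$ to a solution of the
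$fgh$--system with non-degenerate, positively oriented triangles. By
(\ref{cauchy}) it is the only solution with its boundary values. An overlap of
two triangles would persist before the limit, contrary to Theorem \ref{T:main}.

The constants in (\ref{log}) are absolute, so we may pass to the limit in that
formula, after dividing it by $\alpha_s$ if $\alpha_s\to0$. This gives
\[
\frac{F(\zz)}{F(K)}=\Big(\frac\zz K\Big)^a\big(1+O(1/K)\big),\qquad
F(\zz)-F(K)=3\log\frac\zz K+O(1/K)
\]
for a pattern $F$ of the type $z^a$ or $\log z$, respectively. On the real axis,
the explicit formulas of \cite[Sect.~7.1, 7.2]{BHS} give
$F(K)=cK^a(1+O(1/K))$ in the first case, and $F(K+1)-F(K)=3/K+O(K^{-2})$ in the
second. \qed

\section{Conclusions}

For real exponents the immersed solutions of the constrained $fgh$--system in
the sector are now completely known. They exist exactly for positive exponents,
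and they are embedded and asymptotic to the power functions.

Our uniqueness statement assumes the constraint. For the square grid, B\"ucking
\cite{Bu} characterized the discrete $z^a$ among all embedded patterns filling a
sector. We have not proved such a rigidity theorem for the $fgh$--system. Complex
exponents, which should give spiralling patterns, also remain to be studied.

\appendix
\section{Appendix: Proof of Proposition \ref{P:rel}}

{\bf Step 1. An interpolation problem.} Let $c_j$ be a $3$--periodic sequence.
For an exponential sum $F=\sum a_je^{\lambda_jt}$ put
$F^c=\sum c_ja_je^{\lambda_jt}$. For $s\in\mathbb Z$ and $N=k+\ell$, let
\[
F^s_{k,\ell}=e^{\lambda_st}-U^s_{k,\ell}\,e^{\lambda_{s+1}t}+\dots
\]
be the sum with the frequencies $\lambda_s,\dots,\lambda_{s+N}$ such that
\[
F^s_{k,\ell}=\phi^s_{k,\ell}\,t^k+O(t^{k+1}),\qquad
(F^s_{k,\ell})^c=\psi^s_{k,\ell}\,t^\ell+O(t^{\ell+1}).
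\]
In particular $U^s_{0,0}=0$. For $\alpha_s=\frac13$, $c_j=\omega^{-j}$, this is
Hermite interpolation for polynomials in $y=e^{t/3}$. Its solution is
$y^s(1-y)^k(1-\omega y)^\ell$, with $U^s_{k,\ell}=k+\ell\omega$. It follows that,
for generic parameters, the $k+\ell$ vanishing conditions are independent on
sums with at least $k+\ell$ consecutive frequencies, the sum $F^s_{k,\ell}$
exists and is unique, and the denominators below do not vanish. Since
$F^{s+3}_{k,\ell}=e^tF^s_{k,\ell}$, the numbers $U^s,\phi^s,\psi^s$ are
$3$--periodic in $s$.

By uniqueness, omitting the indices $k,\ell$ on the right,
\begin{equation}\label{darb}
F^s_{k+1,\ell}=F^s-\frac{\phi^s}{\phi^{s+1}}\,F^{s+1},\qquad
F^s_{k,\ell+1}=F^s-\frac{\psi^s}{\psi^{s+1}}\,F^{s+1}.
\end{equation}
So the increments of $U^s$ in the directions $1$ and $\omega$ are
$\phi^s/\phi^{s+1}$ and $\psi^s/\psi^{s+1}$. In particular $U^s_{1,0}=1$, and
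$U^s_{0,1}=c_s/c_{s+1}$ are generic initial values.

Put $\rho_s=\psi^s/\phi^s$ and $X_s=\rho_{s+1}-\rho_{s+2}$. Then (\ref{darb})
gives $\psi^s_{k+1,\ell}=\phi^sX_{s-1}$. Hence the increments of $U^s$ around
the triangle $\zz$, $\zz+1$, $\zz+1+\omega$ are
\[
\frac{\phi^s}{\phi^{s+1}X_s}\,\big(X_s,\,X_{s-1},\,X_{s-2}\big).
\]
On each edge their product over $s$ is $1$. For the triangles of the other type,
exchange $\phi$ and $\psi$. Thus the $U^s$ solve the $fgh$--system.

\medskip{\bf Step 2. The constraint.} We claim that
\[
r^s_1=-\phi^s_{k,\ell}/\phi^s_{k-1,\ell},\qquad
r^s_\omega=-\psi^s_{k,\ell}/\psi^s_{k,\ell-1}.
\]
These numbers have the quotients required in (\ref{r}). Summing (\ref{darb})
over $s$, we get
\[
\sum_{s=0}^2\frac{F^s_{k,\ell}}{\phi^s_{k-1,\ell}}
=(1-e^t)\,\frac{F^0_{k-1,\ell}}{\phi^0_{k-1,\ell}} .
\]
The coefficient of $t^k$ shows that the first three numbers have the sum $1$.
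The other three are treated in the same way.

The sum $(\lambda_{s+N}-\partial_t)F^s_{k,\ell}$ has only $N$ frequencies, and it
satisfies the vanishing conditions of the orders $k-1$, $\ell-1$. So it is a
linear combination of $F^s_{k-1,\ell}$ and $F^s_{k,\ell-1}$; if $k\ell=0$, only
one of them occurs. The leading Taylor coefficients give
\[
(\lambda_{s+N}-\partial_t)F^s_{k,\ell}
=k\,r^s_1F^s_{k-1,\ell}+\ell\,r^s_\omega F^s_{k,\ell-1}.
\]
Comparing the coefficients of $e^{\lambda_st}$ and $e^{\lambda_{s+1}t}$, we find
\begin{align}
\lambda_{s+N}-\lambda_s&=k\,r^s_1+\ell\,r^s_\omega,\label{int}\\
(\lambda_{s+N}-\lambda_{s+1})\,U^s_{k,\ell}
&=k\,r^s_1U^s_{k-1,\ell}+\ell\,r^s_\omega U^s_{k,\ell-1}.\nonumber
\end{align}
These two equations imply (\ref{constr}) and, for $k\ell=0$, also (\ref{axis}).
So the $U^s$ are the rational functions $u^s$ of Sect.~\ref{S:main}.

\medskip{\bf Step 3. The star of a vertex.} At the vertex $\zz$ define the
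vectors $P^\nu$ by $P^\nu_{s-N+1}=r^s_\nu$. Checking the three residues of $N$
modulo $3$, one sees that (\ref{int}) becomes
\begin{equation}\label{intP}
kP^1+\ell P^\omega=\mu(N).
\end{equation}
In any triangle at $\zz$, the increments of $u^s$ along the outgoing and the
incoming positive edge are in the ratio $x_{s-N+1}:x_{s-N+2}$. Multiply these
ratios for the three consecutive triangles on one side of the line through $\zz$
with the direction $\nu$. By (\ref{r}) we obtain
\begin{equation}\label{P}
P^\nu\sim x^{(1)}x^{(3)}/x^{(2)}.
\end{equation}
Using both sides of the line, we get the statement a).

Let $T$ be a triangle at $\zz$ whose sides through $\zz$ are parallel to $\nu_1$
and $\nu_2$, and let $\nu_3$ be the third direction. Let $z_1,z_2$ be the
positions of the neighbors across these two sides. By (\ref{P}), $P^{\nu_3}_j$
is proportional to $x_j(\sigma_j-z_1)(\sigma_j-z_2)$. The Lagrange interpolation
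formula fixes the factor:
\begin{equation}\label{lagr}
P^{\nu_3}_j=\frac{(\sigma_j-z_1)(\sigma_j-z_2)}
{(\sigma_j-\sigma_{j+1})(\sigma_j-\sigma_{j+2})}.
\end{equation}
Next, apply (\ref{P}) to $P^{\nu_1}$, with $T$ as the first triangle. Then
$P^{\nu_1}_j(\sigma_j-z_2)$ is proportional to $x^{(3)}_j$, and so has the sum
zero. The same holds with the indices $1$ and $2$ exchanged. Since
$\sum\sigma_j=0$, we arrive at
\begin{equation}\label{pair}
\sum_jP^{\nu_1}_j\sigma_j=z_2,\qquad\sum_jP^{\nu_2}_j\sigma_j=z_1,\qquad
\sum_jP^{\nu_3}_j\sigma_j=-z_1-z_2 .
\end{equation}

Now take $T=T^\epsilon_{p,q}$. Its neighbors with the positions $z,z',z''$ lie
across the sides parallel to $\omega,1,\omega^2$. Multiply (\ref{intP}) by
$\sigma_j$ and sum over $j$. At the three vertices $(p,q)$, $(p+\epsilon,q)$,
$(p,q+\epsilon)$ this gives, by (\ref{pair}),
\begin{align*}
(p+q)z''-q(z'+z'')&=G(p+2q),\\
nz+qz'&=G(p+2q+\epsilon),\\
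-n(z+z'')+(q+\epsilon)z''&=G(p+2q+2\epsilon).
\end{align*}
As $G$ is odd and $3$--periodic, these are the relations c).

It remains to prove b). At the vertex $(K,0)$, formula (\ref{intP}) reads
$P^1=\mu(K)/K$. At $(0,K)$ it reads $P^1+P^\omega=\mu(2K)/K$. By (\ref{pair}),
the vector $P^1+P^\omega+P^{\omega^2}-(1,1,1)$ annihilates $(1,1,1)$ and the
vectors $\sigma$ of all triangles at this vertex. These span $\mathbb C^3$ for
the regular solution, and hence generically. Therefore
\[
P^{\omega^2}=(1,1,1)-\mu(2K)/K=\mu(K)/K .
\]
In both cases b) follows from (\ref{P}) and (\ref{r}). \qed

\end{document}
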